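\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\avg}{avg}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Positive dispersion prevents shocks]{Dispersive perturbations of Burgers equation: every positive dispersion prevents shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equation $\partial_tu-D^\alpha\partial_xu+u\partial_xu=0$ forms no shock for any $0<\alpha<1$, on the line and on the circle. If a smooth solution breaks down in finite time, then its amplitude, or its variation on intervals of self-similar length, grows at least at the self-similar rate. In particular, no singularity can occur while the variation stays locally bounded, or while the slope stays bounded on one side. Both statements are false for $\alpha=0$.
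\end{abstract}
\maketitle

\section{Introduction}

This paper is about the amount of dispersion needed to stop waves from breaking. The question goes back to Whitham \cite{W}. It is the first problem raised by Linares, Pilod and Saut \cite{LPS} for the dispersive Burgers, or fractional KdV, equation
\begin{equation}\label{fkdv}
\partial_tu-D^\alpha\partial_xu+u\partial_xu=0,\qquad x\in\K .
\end{equation}
Here $u$ is real, $D^\alpha$ has symbol $|\xi|^\alpha$, and $\K$ is the line or a circle. The flow conserves $\int u^2$ and the energy $\int\big(\frac12|D^{\alpha/2}u|^2-\frac16u^3\big)$. It commutes with the scaling $u\mapsto\lambda^\alpha u(\lambda^{1+\alpha}t,\lambda x)$.

By the classical energy method, each $u_0\in H^\infty(\K)$ generates a maximal solution $u\in C([0,T^*);H^\infty(\K))$, and
\begin{equation}\label{energy}
\tfrac{d}{dt}\|u\|_{H^k}\le C_k\|\partial_xu\|_{L^\infty}\|u\|_{H^k},\qquad k\ge2 .
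\end{equation}
If $T^*<\infty$, then $\partial_xu$ is unbounded and $\|u(t)\|_{H^2}\gtrsim(T^*-t)^{-1}$.

For $\alpha=0$, every nonconstant solution forms a \emph{shock}: the slope tends to $-\infty$, while the amplitude, the local variation and the positive part of the slope remain bounded. Weak dispersion of negative order does not prevent breaking. Bounded solutions with unbounded slope were obtained for some $\alpha<0$ in \cite{HT,Hur,SW}. Oh and Pasqualotto \cite{OP} constructed them, with a Burgers profile, for all $-1\le\alpha<0$.

For $\alpha>0$, Kuznetsov and Zakharov \cite{KZ} argued formally that breaking is impossible. The computations of Klein and Saut \cite{KS} support this claim, although they show singularities of another type when $\alpha\le\frac12$. Said \cite{Said} excluded breaking for a paralinearized model.

For the equation itself, the best results we know are due to Molinet, Pilod and Vento \cite{MPV1,MPV2}. They prove that smooth solutions are global if $\alpha>\frac23$, and that in general a solution continues as long as a certain $H^s$ norm is bounded. When $\alpha\le\frac12$, their index $s$ exceeds $\frac12$, so it lies above the regularity of a jump, and it tends to $\frac32$ as $\alpha\to0$.

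We show that $\alpha=0$ is the exact threshold for the formation of shocks. Set
\[
V_\ell(f)=\sup_{x}\int_x^{x+\ell}|f'| .
\]

\begin{theorem}\label{main}
Let $0<\alpha<1$. There exists $\varepsilon_\alpha>0$ with the following property. Let $u$ be a maximal smooth solution of \eqref{fkdv} with $T^*<\infty$, and let $\ell(t)=(T^*-t)^{1/(1+\alpha)}$. Then
\begin{equation}\label{rate}
\limsup_{t\to T^*}\ \ell(t)^\alpha\Big(\|u(t)\|_{L^\infty}+V_{\ell(t)}(u(t))\Big)\ge\varepsilon_\alpha .
\end{equation}
\end{theorem}

\begin{corollary}\label{noshock}
Let $0<\alpha<1$ and $T^*<\infty$. Then:
\begin{enumerate}
\item $\limsup_{t\to T^*}(T^*-t)^{\frac\alpha{1+\alpha}}V_1(u(t))>0$. In particular the variation does not stay locally bounded.
\item Both $\sup_x\partial_xu$ and $\sup_x(-\partial_xu)$ are unbounded on $[0,T^*)$.
\item If $u$ is bounded, there are $c_0>0$ and $t_n\to T^*$ such that $\partial_xu(t_n)$ changes sign at least $c_0\,\ell(t_n)^{-\alpha}$ times on some interval of length $\ell(t_n)$.
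\end{enumerate}
\end{corollary}

The same argument gives continuation criteria in Besov spaces. For $1\le p\le\infty$ let
\[
\beta_p=\frac{1-3\alpha}4+\frac{3-\alpha}{4p}.
\]

\begin{theorem}\label{besov}
Let $\K=\R$, $0<\alpha\le\frac12$, $s>\frac12-\alpha$ and $\beta>\beta_p$. If $T^*<\infty$, then $u$ is unbounded in $H^s\cap B^\beta_{p,\infty}$. In particular, $u$ is unbounded in $B^\beta_{1,\infty}$ for every $\beta>1-\alpha$.
\end{theorem}

\begin{remark}
The quantity in \eqref{rate} is scale invariant, and it is constant along any self-similar solution. The index $\beta_1=1-\alpha$ is the scaling index of $B^\beta_{1,\infty}$. Thus Theorem \ref{main} and the last assertion of Theorem \ref{besov} reach the limit set by scaling, however small $\alpha$ is.
\end{remark}

\begin{remark}
We do not prove that a bound on the amplitude \emph{alone} excludes blow-up for every $\alpha>0$. This stronger form of the question is also asked in \cite{LPS}. For $\frac13<\alpha\le\frac12$ it follows from Theorem \ref{besov} with $p=\infty$, since a bounded solution is bounded in $H^{\alpha/2}$ by conservation of energy. For small $\alpha$, Corollary \ref{noshock} shows that a bounded singularity would have to be a burst of oscillations, and could not be a breaking front.
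\end{remark}

Let us describe the proof. We follow the scheme of Ifrim and Tataru \cite{IT1,IT2,IT4}: frequency localized densities are corrected by normal forms and then inserted in an interaction Morawetz functional, in the spirit of \cite{CKSTT,PV}. Corrected energies for quadratic equations of this kind were used in \cite{HITW,MPV1,MPV2}. Three further points are needed to reach every $\alpha>0$.

First, a correction at frequency $N$ gains only a small power of $N$. We therefore remove the interaction with low frequencies to an arbitrarily high order, treating the low frequency factors as frozen coefficients. (A high order normal form for unbalanced interactions appears, in another setting, in \cite{IMT}.) The resonant quartic terms are removed by a parity argument.

Second, the Morawetz form is exactly a sum of squares. This comes from the classical integral formula for the operator monotone function $\xi^\alpha$.

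Third, the remaining errors involve an $L^6$ norm, which the Morawetz identity does not control. We absorb it by a Gagliardo--Nirenberg inequality whose small constant is the rescaled local $L^1$ norm. This is where the variation enters.

Section 2 contains the proofs. Section 3 gives an extension and some open questions.

\subsection*{Notations}
Functions on a circle are viewed as periodic functions on $\R$. We write $f^y=f(\cdot+y)$ and $\omega(\xi)=\xi|\xi|^\alpha$. The letters $N,M,\La,\mu,\nu$ denote dyadic numbers $\ge1$. We use an even Littlewood--Paley partition $1=\sum\phi_N$, with $\phi_1$ supported in $|\xi|\le2$ and $\phi_N$ supported in $N/2\le|\xi|\le2N$ for $N\ge2$. We set $u_N=\phi_N(D)u$, where $D=-i\partial_x$ inside a multiplier. For intervals $J$ of length $L$, let
\[
|f|_{q,L}=\sup_{|J|=L}\|f\|_{L^q(J)},\qquad\|f\|_{q,L}=\sup_{|J|=L}\|f\|_{L^q([0,T]\times J)} .
\]
These norms are translation invariant and satisfy H\"older's inequality. They increase with $L$, at most like $L^{1/q}$. An \emph{average}, written $\avg$, is an integral against a complex measure of total variation $\lesssim1$.

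\section{Proof of Theorems \ref{main} and \ref{besov}}

\subsection{Reduction to an a priori estimate}
Let $B(f)=\sup_{N\ge2}N^2|f_N|_{2,N^\alpha}$. By Bernstein's inequality,
\begin{equation}\label{lip}
\|\partial_xf\|_{L^\infty}\lesssim\|f_1\|_{L^\infty}+B(f).
\end{equation}

\begin{proposition}\label{apriori}
Let $0<\alpha<1$, $0<s\le\frac{1-\alpha}2$, $\gamma:=s+\alpha-\frac12>0$, $1\le p\le\infty$, $\beta\ge\beta_p+\gamma$ and $A\ge1$. There exist $T_0\in(0,1]$ and $C_0$, independent of the period, such that the following holds. If a smooth solution on $[0,T]$, $T\le T_0$, satisfies
\begin{equation}\label{hyp}
|u_N(t)|_{2,N^\alpha}\le AN^{-s},\qquad|u_N(t)|_{p,1}\le AN^{-\beta}
\end{equation}
for all $t$ and $N$, then $B(u(t))\le C_0(1+B(u(0)))$ on $[0,T]$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{besov}]
Suppose that $u$ is bounded in $H^s\cap B^\beta_{p,\infty}$. After decreasing $s$ towards $\frac12-\alpha$, Proposition \ref{apriori} applies on an interval ending at $T^*$. By \eqref{lip}, $\partial_xu$ is bounded, a contradiction. The last assertion follows from the embedding $B^\beta_{1,\infty}\subset H^s$ for $s<\beta-\frac12$.
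\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\|f\|_{L^\infty}+V_1(f)\le1$, then $|f_N|_{1,1}\lesssim N^{-1}$ and $\|f_N\|_{L^\infty}\lesssim1$. Hence \eqref{hyp} holds with $s=\frac{1-\alpha}2$, $p=\beta=1$ and an absolute constant $A$. Let $T_0,C_0$ be the corresponding constants. For a large dyadic $K$, set
\[
\lambda_k=K^k,\qquad t_k=T^*-T_0\lambda_k^{-1-\alpha},\qquad u^{(k)}(t,x)=\lambda_k^{-\alpha}u(t_k+\lambda_k^{-1-\alpha}t,\lambda_k^{-1}x).
\]
Suppose that the left side of \eqref{rate} is less than $\varepsilon$. On $[t_k,t_{k+1}]$ we have $K^{-1}\lesssim\lambda_k\ell(t)\le1$. For large $k$, it follows that $\|u^{(k)}\|_{L^\infty}+V_1(u^{(k)})\lesssim K^2\varepsilon$ on the corresponding time interval. So the proposition applies to $u^{(k)}$ if $\varepsilon$ is small in terms of $K$.

Let $B_k=B(u^{(k)}(0))$. Passing from $\lambda_k$ to $\lambda_{k+1}$ multiplies the expression inside the supremum defining $B$ by $K^{-3/2-\alpha}$, and shrinks the ranges of frequencies and of intervals. Therefore $B_{k+1}\le C_0K^{-3/2}(1+B_k)$. If $K^{3/2}\ge4C_0$, then $B_k\le1$ for large $k$. The proposition and \eqref{lip} now give
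\[
\int_{t_k}^{t_{k+1}}\|\partial_xu\|_{L^\infty}\,dt\le C,
\]
with $C$ independent of $K$. By \eqref{energy}, $\|u(t_k)\|_{H^2}=O(e^{C_2Ck})$. This contradicts $\|u(t_k)\|_{H^2}\gtrsim K^k$ once $K>e^{C_2C}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{noshock}]
Part (1) follows from $\|u\|_{L^\infty}\le V_1(u)+C\|u_0\|_{L^2}$. If $\partial_xu\le a$ or $-\partial_xu\le a$, then $\|u\|_{L^\infty}\le a+C\|u_0\|_{L^2}$ and $V_1(u)\le2a+2\|u\|_{L^\infty}$. This gives (2). For (3), note that $n$ sign changes of $\partial_xu$ allow a variation of at most $2(n+1)\|u\|_{L^\infty}$.
\end{proof}

The rest of this section proves Proposition \ref{apriori}. We take a large dyadic $N_0$, to be fixed at the end, and set
\[
T_0=N_0^{-4},\quad\delta=N_0^{-\gamma/2},\quad B_*=1+\sup_{[0,T]}B(u(t)),\quad c_N=\min(N^{-s},B_*N^{-2}).
\]
Implicit constants never depend on $N_0$, $T$, $B_*$, or on the number $X$ defined below. We have $c_{2N}\sim c_N$ and
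\begin{equation}\label{env}
\begin{gathered}
|u_N(t)|_{2,N^\alpha}\lesssim c_N,\qquad c_\La\le(N/\La)^sc_N\quad(\La\ge N),\\
\sum_{\nu\le N}\|u_\nu\|_{L^\infty}\lesssim N^{\frac12-s}=N^{\alpha-\gamma}.
\end{gathered}
\end{equation}
Since $u$ is smooth, all series below converge together with their derivatives.

\subsection{Multilinear forms and bilinear norms}
If $m(\xi)=\int_{\R^n}e^{i\xi\cdot y}d\kappa(y)$ for a finite measure $\kappa$, we set
\[
[m]=\int u^{y_1}\cdots u^{y_n}\,d\kappa(y).
\]
We write $\cL(N_1,\dots,N_n)$ for any such form with $\|\kappa\|\lesssim1$ and $m$ supported where $|\xi_j|\sim N_j$ (read $|\xi_j|\lesssim1$ if $N_j\sim1$). It is an average of products of translates of dyadic pieces of $u$. The notation $\La^{(n)}$ stands for $n$ copies of $\La$.

The class $S(N_1,\dots,N_n)$ consists of the smooth symbols with such a support and with $|\partial^km|\lesssim\prod N_j^{-k_j}$. They satisfy $\|\kappa\|\lesssim1$. Linear substitutions in $m$ do not increase $\|\kappa\|$. Parity always refers to the map $\xi\mapsto-\xi$.

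With $\zeta=\sum\xi_j$ and $\Omega=\sum\omega(\xi_j)$, we have
\[
\partial_x[m]=[i\zeta m],\qquad\partial_t[m]=[i\Omega m]+\cN[m],
\]
where $\cN$ is the derivation that replaces $u$ by $-\frac12\partial_x(u^2)$.

For $N\ge2$, split $\phi_N1_{\xi>0}$ into boundedly many real symbols $\chi\in S(N)$, each supported in an interval $I$ with $\sup I\le1.01\inf I$. We call $v=\chi(D)u$ a \emph{component} of frequency $N$, and $I$ its \emph{window}. At frequency $1$ we declare the only component to be the linear solution $e^{i(x+t)}$, with a small window around $1$. Its modulus dominates $|u_1|$ up to a constant.

Two components $v_1,v_2$, of frequencies $N$ and $M\lesssim N$, are \emph{transversal} if their windows satisfy $\sup I_2\le0.9\inf I_1$. Let $X\ge1$ be the least number such that
\begin{align}
\|v_1v_2^y\|_{2,M^\alpha}&\le XN^{-\alpha/2}M^{-s}c_N&&\text{for transversal pairs and all }y,\label{X1}\\
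\|v\|_{6,N^\alpha}^3&\le XN^{\alpha/2-\gamma-s}c_N&&\text{for all components with }N\ge2.\label{X2}
\end{align}
It is finite because $u$ is smooth. By \eqref{env} and $T\le N_0^{-4}$, both bounds hold with a constant $\lesssim1$ when $N\lesssim N_0$. Our aim is to prove that $X\lesssim1$.

Suppose that at each point of the support of a symbol, two of the $|\xi_j|$ have ratio at most $\frac34$. After expansion into components, every term of the form then contains a transversal pair. This is the case if $n=3$ or $n=5$ and $|\zeta|\le\frac15\max|\xi_j|$.

We write $\cT(\La,\nu)$ for a form $\cL(\La,\La,\nu)$, $\nu\lesssim\La$, supported where $|\zeta|\le\frac15\max|\xi_j|$. In all the forms below the largest frequency is at least $\La/50$. Hence $\cT(\La,\nu)$ is an average of transversal pairs, formed by the largest and smallest frequencies, times a remaining factor of frequency at least $\La/500$.

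\subsection{Corrected densities}
In this subsection $N>N_0$ is fixed, $\|\cdot\|_q=\|\cdot\|_{q,N^\alpha}$, and $\La\gtrsim N$. Set
\[
d(\nu)=\nu^{-s}(1+N/\nu)^{\alpha/2},\qquad b(\nu,\La)=X\La^{-\alpha/2}d(\nu)c_\La .
\]
By \eqref{X1} and \eqref{X2}, the norm $\|\cdot\|_2$ of
\begin{itemize}
\item a transversal pair of frequencies $\nu\lesssim\La$ is $\lesssim b(\nu,\La)$;
\item any product of three factors of frequency $\sim\La$ is $\lesssim\La^{\alpha-\gamma}b(\La,\La)$.
\end{itemize}
The function $d$ is decreasing. Since $2s+\alpha\le1$, we have $\nu d(\nu)^2\lesssim\La^{1-2s}$ and $\nu d(\nu)\lesssim\La^{1-s}$ for $\nu\lesssim\La$. Consequently, if $\La\lesssim\La'$ and $\mu\lesssim\min(\La,\nu_1,\nu_2)$, then
\begin{equation}\label{G}
\mu\La^{-\alpha}\,b(\nu_1,\La')\,b(\nu_2,\La')\lesssim X^2\La^{-2\gamma}c_{\La'}^2 .
\end{equation}
The symbol $\lessapprox$ allows a loss of a fixed power of the logarithm of the top frequency. This absorbs all sums over lower dyadic frequencies. Sums over the top frequency converge by \eqref{env}.

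\begin{definition}
A function $E$ is \emph{$\La$-null} if
\begin{enumerate}
\item[(a)] $|E|\lessapprox\La^{-\gamma}\avg|u_\La^y\,u_\La^{y'}|$, and
\item[(b)] $|E|\lessapprox\avg|Z\,u_\La^y|$ for functions $Z$ with $\|Z\|_2\le\La^{-\alpha}b(N,\La)$.
\end{enumerate}
Here $u_\La$ stands for any piece of frequency $\sim\La$; in (b) that frequency is at least $\La/500$. A function $R$ is \emph{good} if $\|R\|_1\lessapprox X^2N^{-2\gamma}c_N^2$. A function is \emph{removable} if it equals
\[
\sum_{\La\gtrsim N}\big(\partial_tE_\La+\La^\alpha\partial_xE_\La'\big)+R,
\]
with $E_\La,E'_\La$ $\La$-null and $R$ good.
\end{definition}

The forms
\begin{equation}\label{examples}
\tfrac\nu N\La^{-\alpha}\cT(\La,\nu)\quad(\nu\lesssim N),\qquad\La^{-2\alpha}\cL(\La^{(4)})
\end{equation}
are $\La$-null, and so are their products with bounded functions. By \eqref{G}, a term is good if it is a product of two transversal pairs with the coefficient $\mu\La^{-\alpha}$ appearing there. In this rule, $\La^{-\alpha}$ times three factors of frequency $\sim\La$ may replace one of the pairs.

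Fix a small absolute dyadic constant $c$. Let $\tilde u_\mu$ be a projection of $u$ whose symbol lies in $S(\mu)$, vanishes near $0$, and equals $1$ on $\mu/8\le|\xi|\le8\mu$. A \emph{coefficient} is a product $F$ of a bounded number of factors
\[
f=N^{-\alpha}\tilde u_\mu^y,\qquad2\le\mu\le cN .
\]
Each factor satisfies $\|f\|_{L^\infty}\lesssim N^{-\gamma}$.

\begin{lemma}\label{coef}
Let $F$ be a coefficient whose frequencies are at most $\nu\le N$. Let $E$ satisfy (a), and (b) with $b(\nu,\La)$ in place of $b(N,\La)$. Then
\[
\|E\,\partial_tF\|_1+\La^\alpha\|E\,\partial_xF\|_1\lessapprox X^2N^{-2\gamma}c_\La^2 .
\]
In particular, a coefficient times a removable function is removable.
\end{lemma}

\begin{proof}
It suffices to treat one factor $f$, of frequency $\mu$. By the equation,
\[
N^\alpha\partial_tf=\mu^{1+\alpha}\cL(\mu)+\mu\sum_{\nu_1\gtrsim\mu}\sum_{\nu_2\le\nu_1}\cL(\nu_1,\nu_2),
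\]
where $\nu_2\sim\nu_1$ if $\nu_1\gg\mu$. Consider the linear term, the terms with $\nu_1\lesssim\La$, and $N^\alpha\La^\alpha\partial_xf$. We claim that each of them, multiplied by the factor $u_\La^y$ of (b), has norm $\|\cdot\|_2\lesssim\mu\La^\alpha b(\mu,\La)$.

This is clear for the linear expressions. If $\nu_1\le\sqrt c\La$, we pair $u_{\nu_1}$ with $u_\La$ and put $u_{\nu_2}$ in $L^\infty$. Otherwise the three frequencies are comparable and we use the bound for triples. By (b), the contribution of these terms is $\lessapprox\mu N^{-\alpha}b(\mu,\La)^2$.

If $\nu_1\gg\La$, we use (a) and two transversal pairs, and obtain $\mu N^{-\alpha}b(\La,\nu_1)^2$. In both cases \eqref{G} concludes.
\end{proof}

We need one class of less regular quartic symbols. Use the coordinates
\[
z=\xi_1+\xi_2,\quad z'=\xi_3+\xi_4,\quad a=\tfrac12(\xi_1-\xi_2),\quad a'=\tfrac12(\xi_3-\xi_4).
\]
For $\mu\lesssim\La$, let $Q(\mu,\La)$ consist of the smooth symbols supported where $|z|\lesssim\mu$, $|\xi_j|\sim\La$, $\xi_1\xi_2<0$ and $\xi_3\xi_4<0$, for which each $\partial_z$ gains $\mu^{-1}$ and each of $\partial_{z'},\partial_a,\partial_{a'}$ gains $\La^{-1}$. They define forms $\cL(\La^{(4)})$.

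Let $e\in S(\La^{(n)})$, or $n=4$ and $e\in Q(\mu,\La)$. Let $U=u_{\le c'\La}$, where $c'$ is small in terms of the support of $e$. We claim that
\begin{equation}\label{transport}
\cN[e]=-\partial_x(U[e])+\sum_{\nu\le c'\La}\nu\,\cL(\La^{(n)},\nu)+[e^+]+\La\sum_{\La'\gg\La}\cL(\La',\La',\La^{(n-1)}).
\end{equation}
Here $[e^+]=\La\,\cL(\La^{(n+1)})$, and $\zeta$ has the same range on the supports of $e^+$ and $e$. In the first sum, the sum of the $n$ high frequencies lies within $O(\nu)$ of that range. If $e\in S(\La^{(n)})$ is even, then $e^+\in\La S(\La^{(n+1)})$ is odd.

Indeed, in each factor we may replace $\frac12u^2$ by $Uu+\frac12(u-U)^2$, because $U^2$ has only low frequencies. The square $(u-U)^2$ produces the last two terms of \eqref{transport}. The piece $u_\nu u$ of $Uu$ produces the symbol
\begin{equation}\label{lowsymbol}
-i\phi_\nu(\eta)\sum_{j=1}^n(\xi_j+\eta)\,e(\xi+\eta\mathbf e_j),
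\end{equation}
where $\mathbf e_j$ is the $j$th basis vector. For $e\in S(\La^{(n)})$, Taylor's formula shows that the sum equals $(\sum\xi_j+\eta)e(\xi)$ plus $\eta$ times the Fourier transform of a bounded measure. This gives the first two terms.

For $e\in Q(\mu,\La)$, Taylor's formula in $z',a,a'$ reduces the sum, modulo the same kind of error, to $ze(z+\eta,\cdot)+z'e(z,\cdot)$. It remains to note that $\partial_z(ze)\in Q(\mu,\La)$ and
\[
z\big(e(z+\eta,\cdot)-e(z,\cdot)\big)=\eta\int_0^1\partial_z(ze)(z+\tau\eta,\cdot)\,d\tau-\eta\,e(z+\eta,\cdot).
\]

\begin{lemma}\label{quartic}
If $\sigma$ is an odd symbol in $\La^{1-\alpha}S(\La^{(4)})$ or in $\mu\La^{-\alpha}Q(\mu,\La)$, then $[\sigma]$ is removable.
\end{lemma}

\begin{proof}
Let $\psi=\psi(\zeta/\La)$ be an even cutoff, equal to $1$ near $0$, with sufficiently small support. We shall find $e$ in $\La^{-2\alpha}S(\La^{(4)})$ or $\La^{-2\alpha}Q(\mu,\La)$, supported in the support of $\psi$, such that
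\begin{equation}\label{division}
[\sigma]=[i\Omega e]+\La^{-\alpha}\partial_x\cL(\La^{(4)}).
\end{equation}
This suffices. Indeed $[i\Omega e]=\partial_t[e]-\cN[e]$, and the density and fluxes are null by \eqref{examples}. In \eqref{transport}, the first sum and $[e^+]$ contain a transversal pair and three more factors of frequency $\sim\La$. (For $[e^+]$ we use that $\zeta$ is small.) The last sum contains two transversal pairs. All these terms are good.

If $\sigma\in\La^{1-\alpha}S(\La^{(4)})$, split it according to the signs of the $\xi_j$, keeping opposite patterns together. Suppose first that the signs are not two and two. Strict superadditivity of $\omega$ on $(0,\infty)$ gives $|\Omega|\gtrsim\La^{1+\alpha}$ on the support of $\psi\sigma$. We take $e=\psi\sigma/(i\Omega)$, and note that $(1-\psi)\sigma$ is divisible by $\zeta$. For the other patterns, a permutation puts $\sigma$ in $\La^{1-\alpha}Q(\La,\La)$.

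It remains to treat $\sigma\in\mu\La^{-\alpha}Q(\mu,\La)$. By symmetrization, which does not change $[\sigma]$, we may assume that $\sigma$ is even in $a$ and in $a'$. Since $\sigma$ is odd,
\[
h(z,a,a')=\sigma(z,-z,a,a')
\]
is then odd in $z$. The difference $\sigma-\psi h$ vanishes on $\zeta=0$. Taylor's formula in $z'$ shows that it contributes to the last term of \eqref{division}.

Write $h=h_++h_-$, with $h_+$ symmetric and $h_-$ antisymmetric in $(a,a')$. Exchanging the two pairs of variables, we may replace $h_+$ by
\[
\tfrac12\big(h_+(z,a,a')+h_+(z',a,a')\big)=\frac\zeta2\int_0^1\partial_zh_+(z-\tau\zeta,a,a')\,d\tau .
\]
Here we used $z'=\zeta-z$ and the oddness of $h_+$. This again contributes to the last term of \eqref{division}.

Finally, $\Omega=zW(z,a)+z'W(z',a')$, where
\[
W(z,a)=\int_{-1/2}^{1/2}\omega'(a+\tau z)\,d\tau
\]
is even in each variable. On the support of $h_-$, the quotient $(W(z,a)-W(z,a'))/(|a|-|a'|)$ is an average of values of $\omega''$ at positive points of size $\La$. It is thus a smooth positive symbol of size $\La^{\alpha-1}$. Moreover $h_-$ vanishes on $z=0$ and on $|a|=|a'|$. Hence
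\[
e=\frac{\psi\,h_-}{iz\,(W(z,a)-W(z,a'))}\in\La^{-2\alpha}Q(\mu,\La).
\]
The denominator is the value of $i\Omega$ at $z'=-z$. So $i\Omega e-\psi h_-$ is $\zeta$ times an element of $\La^{-\alpha}Q(\mu,\La)$, and \eqref{division} follows.
\end{proof}

Call $m\in S(\La,\La)$ \emph{narrow} if $\La/8\le|\xi_j|\le8\La$ and $|\xi_1+\xi_2|\le\frac1{10}\min|\xi_j|$ on its support. For such a symbol we take $U=u_{\le c\La}$ and set
\[
w=\frac{\omega(\xi_1)+\omega(\xi_2)}{\xi_1+\xi_2},\qquad j[m]=[wm]-U[m],\qquad\cS[m]=\cN[m]+\partial_x(U[m]).
\]
Then
\begin{equation}\label{law}
\partial_t[m]=\partial_xj[m]+\cS[m].
\end{equation}
By \eqref{transport}, $\cS[m]$ is a sum of terms
\begin{equation}\label{source}
\mu'\,\cT(\La',\mu'),\qquad\text{with }\ \mu'\lesssim\La\sim\La'\ \text{ or }\ \mu'\sim\La\ll\La'.
\end{equation}

\begin{lemma}\label{lowhigh}
Let $2\le\mu\le c\La$. Let $g(\xi_1,\xi_2,\eta)\in S(\La,\La,\mu)$ be even, narrow in $(\xi_1,\xi_2)$, and supported in $\mu/8\le|\eta|\le8\mu$. Modulo a removable function,
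\begin{equation}\label{lh}
[i\eta g]=\avg\Big\{\partial_t\big(f[m]\big)-\partial_x\big(f\,j[m]\big)-f\,\cS[m]\Big\},
\end{equation}
where $f=\La^{-\alpha}\tilde u_\mu^y$ and the symbols $m$ are narrow. The $m$ inherit the support of $g$ in $(\xi_1,\xi_2)$. If $g$ is even or symmetric in these two variables, so are the $m$.
\end{lemma}

\begin{proof}
The symbol $e=g/(|\eta|^\alpha-w)$ is even and belongs to $\La^{-\alpha}S(\La,\La,\mu)$. Since $\Omega=\zeta w+\eta(|\eta|^\alpha-w)$, we have
\[
\partial_t[e]=\partial_x[we]+[i\eta g]+\cN[e].
\]
Fourier inversion in $\eta$ gives $[e]=\avg f[m]$, with a measure that decays rapidly in $\mu y$. By the Leibniz rule, \eqref{lh} holds with the error
\[
-\avg\,(\cN f+U\partial_xf)[m].
\]

In $\cN f$, replace $\frac12u^2$ by $u_{\le c\mu}u+\frac12u_{>c\mu}^2$, with $u_{\le c\mu}=0$ if $c\mu<1$. For $\nu\le c\mu$, the terms containing $u_\nu$ in $\cN f$ and in $U\partial_xf$ form a commutator, which gains a factor $\nu/\mu$. The error is therefore a sum of terms
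\begin{gather*}
\min(\mu,\nu)\La^{-\alpha}\cL(\La,\La,\mu,\nu),\qquad\nu\le c\La,\\
\mu\La^{-\alpha}\cL(\La,\La,\nu,\nu'),\qquad\nu\sim\nu'\gtrsim\mu .
\end{gather*}
They contain two transversal pairs and are good, except for those of the second kind with $\sqrt c\,\La\le\max(\nu,\nu')\le\La/\sqrt c$. The latter have the symbols
\[
\tfrac i2(\xi_1+\xi_2)\,e(\xi_3,\xi_4,\xi_1+\xi_2)\,\phi_\nu(\xi_1)\phi_{\nu'}(\xi_2).
\]
These are odd elements of $\mu\La^{-\alpha}Q(\mu,\La)$, and Lemma \ref{quartic} applies.
\end{proof}

Now fix an interval $I\subset[N/4,4N]$ with $\sup I\le1.05\inf I$. Let $\cD$ be the class of even symmetric symbols in $S(N,N)$ supported where $\xi_1\xi_2<0$ and $|\xi_1|,|\xi_2|\in I$. For $m\in\cD$, set
\[
m^\sharp=m-\sum_{k=1,2}\partial_k(\xi_km)\in\cD,\qquad\Sigma_\mu[m]=\partial_xu_\mu\,[m^\sharp]\quad(\mu\ge2).
\]
Let $\Sigma_1[m]=\cL(N,N,1)$ be the term with $\nu=1$ in the first sum of \eqref{transport}.

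\begin{lemma}\label{star}
For $m\in\cD$, the function $\cS[m]-\sum_{\mu\le cN}\Sigma_\mu[m]$ is removable.
\end{lemma}

\begin{proof}
We treat the three contributions to $\cS[m]$ in \eqref{transport}.

\emph{Low frequencies.} Expand \eqref{lowsymbol} to second order in $\eta$. The term of frequency $\mu\ge2$ equals $\Sigma_\mu[m]+\frac\mu N[i\eta g]$, with $g$ as in Lemma \ref{lowhigh} for $\La=N$.

\emph{High frequencies.} The term with top frequency $\La\ge N/c$ has the symbol
\[
-iz\,m(z,\eta)\,\pi_\La(\xi_1,\xi_2),\qquad z=\xi_1+\xi_2 .
\]
Here $\pi_\La$ is a sum of products of dyadic cutoffs. We may make it narrow and even by inserting a cutoff in $z/\La$. By Taylor's formula, $zm(z,\eta)=-\eta\,m(-\eta,\eta)+\zeta m_1(z,\eta)$, where $m_1$ is the Fourier transform of a bounded measure. So this term equals $[i\eta g]+\partial_x\cT(\La,N)$, with $g=m(-\eta,\eta)\pi_\La$. The flux has the required form, and $g$ is as in Lemma \ref{lowhigh} with $\mu=N$.

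In both cases we are left with $\frac\mu N[i\eta g]$, where $\mu\le N$. We apply \eqref{lh}. By \eqref{examples}, $\frac\mu Nf[m]$ and $\frac\mu N\La^{-\alpha}fj[m]$ are $\La$-null. By \eqref{source}, each term of $\frac\mu Nf\cS[m]$ contains two transversal pairs, and its norm is at most
\[
\tfrac\mu N\La^{-\alpha}\mu'\,b(\mu,\La')\,b(\mu',\La')\lesssim X^2\La^{-2\gamma}(\La/N)^sc_{\La'}^2 .
\]
Since $c_{\La'}^2\lesssim(N/\La')^{2s}c_N^2$, the sum of these terms is good.

\emph{Comparable frequencies.} The symbol $m^+\in NS(N^{(3)})$ is odd, and $[m^+]=N\cT(N,N)$. Let $\psi(\zeta/N)$ be an even cutoff as before. Then $[(1-\psi)m^+]=\partial_x\cT(N,N)$. On the support of $\psi m^+$ we have $|\Omega|\gtrsim N^{1+\alpha}$, by superadditivity. With the even symbol $e=\psi m^+/(i\Omega)$, we get
\[
[\psi m^+]=\partial_t[e]-\cN[e],\qquad[e]=N^{-\alpha}\cT(N,N).
\]
In \eqref{transport} for $e$, the flux is $N^\alpha$ times a null function. Both sums consist of terms with two transversal pairs, so they are good. The symbol $e^+$ is odd and is handled by Lemma \ref{quartic}.
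\end{proof}

\begin{proposition}\label{density}
For $m\in\cD$ there is an identity $\partial_t\rho=\partial_xj+R$, with
\[
\rho=[m]+\int F[m']+\sum_{\La\gtrsim N}E_\La,\qquad j=j[m]+\int F\,j[m']+\sum_{\La\gtrsim N}\La^\alpha E'_\La .
\]
The $E_\La,E'_\La$ are $\La$-null. The two integrals are taken against the same measure, on pairs formed by a coefficient $F$ with at least one factor and a symbol $m'\in\cD$. The total mass of this measure is $\lessapprox1$. Moreover
\begin{equation}\label{bounds}
\sup_t|\rho-[m]|_{1,N^\alpha}\lesssim\delta c_N^2,\qquad\|R\|_1+N^{-\alpha}\|j\|_1\lesssim\delta X^2c_N^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $2\le\mu\le cN$, and let $F$ be $1$ or a coefficient with frequencies at most $\mu$. Apply Lemma \ref{lowhigh} to $g=\phi_\mu(\eta)m^\sharp$. The resulting symbols $m'$ belong to $\cD$.

Expand $\cS[m']$ by Lemma \ref{star}. The terms $f\,\Sigma_{\mu'}[m']$ with $\mu'\le\mu$ are good by \eqref{G}. The functions $f[m']$ and $N^{-\alpha}fj[m']$ satisfy the hypothesis of Lemma \ref{coef} with $\nu=\mu$, so $F$ may be moved inside the derivatives. Thus, modulo a removable function,
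\[
F\,\Sigma_\mu[m]=\avg\Big\{\partial_t\big(Ff[m']\big)-\partial_x\big(Ff\,j[m']\big)-Ff\sum_{\mu<\mu'\le cN}\Sigma_{\mu'}[m']\Big\}.
\]
The last terms have the same form as the left side, with one more factor in the coefficient.

Start from \eqref{law} and Lemma \ref{star}, and apply this formula $k$ times, where $k\gamma\ge3$. The terms that remain have norm $\lessapprox N^{2-k\gamma}c_N^2$, so they are good. We put the term $\Sigma_1[m]$ of the first step into $R$; its norm is $\lesssim Tc_N^2\le\delta c_N^2$.

This proves the identity and the bound for $R$. The first bound in \eqref{bounds} follows from (a) and $\|F\|_{L^\infty}\lesssim N^{-\gamma}$. Finally, the first two terms of $N^{-\alpha}j$ have norm $\lesssim Tc_N^2$, while (b) gives $N^{-\alpha}\La^\alpha\|E'_\La\|_1\lessapprox XN^{-\alpha}c_\La^2$. Recall that $\alpha>\gamma$.
\end{proof}

We call the terms $F[m']$ and $Fj[m']$, including $[m]$ and $j[m]$, the \emph{core} terms. The \emph{principal} terms are $[m]$ and $[wm]$.

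\subsection{The interaction Morawetz estimate}

\begin{proposition}\label{morawetz}
Let $v_1,v_2$ be components of frequencies $N\gg N_0$ and $M\lesssim N$. Set
\[
Y(y)=\big\|\partial_x\big(v_1\overline{v_2^y}\big)\big\|_{2,M^\alpha}^2,\qquad\cM=(1+\delta X^2)\,NM^{-2s}c_N^2 .
\]
If $v_1,v_2$ are transversal, then $Y(y)\lesssim N^{1-\alpha}\cM$ for all $y$. If $v_1=v_2$, then $Y(y)\lesssim\langle Ny\rangle N^{1-\alpha}\cM$.
\end{proposition}

\begin{proof}
We shall enlarge the windows a bounded number of times. So we allow any real multipliers $\chi_k$ in $S(N)$ and $S(M)$, whose windows have ratio at most $1.03$ and either coincide or satisfy $\sup I_2\le0.95\inf I_1$.

\emph{Step 1: the identity.} Let $m_k$ be the even symmetric symbol with $[m_k]=|v_k|^2$, and let $m_k^*=\frac12(|\xi_1|+|\xi_2|)m_k$. Proposition \ref{density} provides corrected pairs $(\rho_k,j_k)$ and $(\rho_k^*,j_k^*)$. The starred quantities carry an extra factor $\lesssim N$.

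If $M\le N_0$, we make no correction for $k=2$ and keep only the principal terms. The source is then $\cN[m_2]$, and $\|\cN[m_2]\|_{1,M^\alpha}\lesssim TM^{3-2s}\le M^{-2s}$. If $M=1$, we form these densities with the linear solution $2\cos(x+t)$ in place of $u$, and there is no source.

Let $\theta_1,\theta_2\ge0$ be bump functions at the scales $N^\alpha$ and $M^\alpha$. Choose them so that $\theta=\theta_1\theta_2^y$ equals $1$ on a prescribed interval of length $M^\alpha$. We differentiate in time the functional
\[
\iint_{x'>x+y}\theta_1(x)\theta_2(x')\big(\rho_1^*(x)\rho_2(x')-\rho_1(x)\rho_2^*(x')\big)\,dx\,dx' .
\]
By \eqref{bounds}, its values at $t=0,T$ are $O(\cM)$, and so are the contributions of the sources and of $\partial_x\theta_k$. Hence
\begin{equation}\label{mor}
\Big|\int_0^T\!\!\int\theta\,\Big(j_1^*\rho_2^y-\rho_1^*j_2^y-j_1(\rho_2^*)^y+\rho_1(j_2^*)^y\Big)\,dx\,dt\Big|\lesssim\cM .
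\end{equation}

\emph{Step 2: the principal terms.} From now on $\xi_1,\dots,\xi_4>0$ denote the frequencies of $v_1,v_1,v_2^y,v_2^y$, the second and fourth factors being conjugated. Thus $\zeta=\xi_1-\xi_2+\xi_3-\xi_4$. Put $q=\xi_1-\xi_4$ and $q'=\xi_2-\xi_3$. The product of the principal terms has the symbol
\[
\Theta=\tfrac12(q+q')\big(\omega[\xi_1,\xi_2]-\omega[\xi_3,\xi_4]\big),
\]
where the brackets denote divided differences. On $\zeta=0$ we have $q=q'$. With $P_\tau=\tau\xi_1+(1-\tau)\xi_4$ and $P'_\tau=\tau\xi_2+(1-\tau)\xi_3$, we then find
\[
\Theta=qq'\int_0^1\frac{\omega'(P_\tau)-\omega'(P'_\tau)}{P_\tau-P'_\tau}\,d\tau .
\]
Now $\omega'(\xi)=(1+\alpha)\xi^\alpha$ and, since $0<\alpha<1$,
\[
\frac{P^\alpha-P'^\alpha}{P-P'}=\frac{\sin\pi\alpha}\pi\int_0^\infty\frac{r^\alpha\,dr}{(r+P)(r+P')}.
\]
So $\Theta$ agrees on $\zeta=0$ with
\[
\Theta_0=C_\alpha\int_0^1\!\!\int_0^\infty\frac q{r+P_\tau}\,\frac{q'}{r+P'_\tau}\,r^\alpha\,dr\,d\tau,\qquad C_\alpha>0 .
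\]
The form with symbol $\Theta_0$ is
\[
C_\alpha\iint\big|G_{r,\tau}(v_1,v_2^y)\big|^2r^\alpha\,dr\,d\tau,
\]
where $G_{r,\tau}$ applies the multiplier $q/(r+P_\tau)$ to $v_1\overline{v_2^y}$.

On the windows, $\Theta$ and $\Theta_0$ obey the estimates of $N^{1+\alpha}S(N,N,M,M)$. By Taylor's formula in $\xi_1$, their difference is $\zeta$ times a symbol of size $N^\alpha$. After an integration by parts onto $\theta$, this difference contributes at most
\begin{equation}\label{thetaerr}
M^{-\alpha}N^\alpha M^{1-2s}c_N^2\lesssim\cM .
\end{equation}

For $N\le r\le2N$, the symbol $(r+P_\tau)/N$, cut off near the windows, has a kernel bounded independently of $r$ and $\tau$ by a fixed rapidly decaying one. Hence $\partial_x(v_1\overline{v_2^y})$ is $N$ times an average of translates of $G_{r,\tau}(v_1,v_2^{y+y'})$. We square, and integrate over these values of $r$ and over $\tau$. This gives
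\begin{equation}\label{coercive}
Y(y)\lesssim N^{1-\alpha}\int\mathcal Q(y+y')\,d\kappa(y'),\qquad\int\langle My'\rangle\,d\kappa(y')\lesssim1,
\end{equation}
where $\mathcal Q(y)$ is the supremum over intervals $J$ of length $M^\alpha$ of
\[
\iint\big\|G_{r,\tau}(v_1,v_2^y)\big\|^2_{L^2([0,T]\times J)}\,r^\alpha\,dr\,d\tau .
\]

\emph{Step 3: null terms and unequal frequencies.} Consider any other product in \eqref{mor}. Let $\La_1\gtrsim N$ and $\La_2\gtrsim M$ be the top frequencies of its two factors. Let $\La$ be the larger and $\lambda$ the smaller of them. The flux carries a factor at most $\La^\alpha$. At least one factor is not principal, and that factor gains $\La_k^{-\gamma}$, up to logarithms, where $\La_k\gtrsim N_0$.

If $\La\gg\lambda$, we form two transversal pairs, each with one function from either factor. By \eqref{X1}, the contribution is
\[
\lesssim\delta\,N\La^\alpha\big(X\La^{-\alpha/2}\lambda^{-s}c_\La\big)^2=\delta X^2N\lambda^{-2s}c_\La^2 .
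\]
If $\La\sim\lambda$ and one factor is null, we apply (b) to it, and \eqref{X2} to the three remaining functions. The contribution is
\[
\lessapprox N\La^\alpha\cdot X\La^{-3\alpha/2}M^{-s}c_\La\cdot X\La^{\alpha/2-\gamma-s}c_\La .
\]
In both cases the sum over $\La_1,\La_2$ is $O(\cM)$. This finishes the proof when $M\ll N$.

\emph{Step 4: core terms, transversal case.} Let $M\sim N$. Only products of two core terms remain. Their symbols are supported in the original windows. They are therefore averages of translates of functions $\tilde v_1,\tilde v_2$, defined by multipliers equal to $1$ on these windows and supported in slightly larger ones. Let $\tilde Y$ be the corresponding quantity.

The frequencies of $\tilde v_1\overline{\tilde v_2^y}$ have size $N$, so $\|\tilde v_1\tilde v_2^y\|_{2,M^\alpha}^2\lesssim N^{-2}\tilde Y(y)$. Each nonprincipal product gains $N^{-\gamma}$, up to logarithms. With \eqref{coercive}, we obtain
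\begin{equation}\label{chain}
\sup_yY\lesssim N^{1-\alpha}\cM+N^{-\gamma/2}\sup_y\tilde Y .
\end{equation}
We iterate this $k$ times, where $k\gamma\ge6$, and end with the trivial bound $\tilde Y\lesssim N^3c_N^2$. This proves the transversal case.

\emph{Step 5: core terms, equal components.} Let $v_1=v_2$. Take a core term $F[m]$ of $\rho$ and a core term $F^*[m^*]$ of $\rho^*$; here $F$ or $F^*$ may equal $1$. Together with their fluxes they produce four products in \eqref{mor}.

In these products, replace $F^y$, $(F^*)^y$ and $U^y$ by $F$, $F^*$ and $U$. Each difference is $|y|$ times an average of translates of a derivative, which falls on a factor of frequency $\mu\le cN$. Pair this factor with one function of frequency $N$, and use \eqref{X2} for the other three. The cost is
\begin{equation}\label{cost}
\lessapprox N|y|\cdot\mu\,b(\mu,N)\,N^{\alpha-\gamma}b(N,N)\lesssim N|y|\,X^2N^{1-2s-\gamma}c_N^2,
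\end{equation}
which is $O(N|y|\cM)$ after summation.

After this replacement the terms containing $U$ cancel. What is left is $FF^*$ times the form with symbol
\[
\big(m^*(\xi_1,\xi_2)m(\xi_3,\xi_4)-m(\xi_1,\xi_2)m^*(\xi_3,\xi_4)\big)\big(\omega[\xi_1,\xi_2]-\omega[\xi_3,\xi_4]\big).
\]
In the positive variables, $m$ and $m^*$ are symmetric, because they were even and symmetric. So both factors vanish on $q=q'=0$. Since $\zeta=q-q'$, the symbol can be written as $qq'\Theta_1+\zeta\Theta_2$, where $\Theta_1$ and $\Theta_2$ are smooth of sizes $N^{\alpha-1}$ and $N^\alpha$.

The case $F=F^*=1$ was treated in Step 2. Otherwise $\|FF^*\|_{L^\infty}\lesssim N^{-\gamma}$, and the term $qq'\Theta_1$ contributes at most
\[
N^{\alpha-1-\gamma}\int\tilde Y(y+y')\,d\kappa(y'),
\]
with $\kappa$ as in \eqref{coercive}. In the term $\zeta\Theta_2$ we integrate by parts. If the derivative falls on $\theta$, we use \eqref{thetaerr}. If it falls on $FF^*$, we use \eqref{cost} with $N|y|$ replaced by $1$.

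Thus \eqref{chain} holds for $\langle Ny\rangle^{-1}Y$ and $\langle Ny\rangle^{-1}\tilde Y$, and the same iteration concludes.
\end{proof}

\subsection{End of the proof of Proposition \ref{apriori}}
Let $N\gg N_0$. For a transversal pair, the frequencies of $v_1\overline{v_2^y}$ have size $N$. So Proposition \ref{morawetz} gives \eqref{X1} with $X$ replaced by $C(1+\delta X^2)^{1/2}$.

We turn to \eqref{X2}. Let $v$ be a component of frequency $N$, and put
\[
f=|v|^2,\qquad h^2=N^{\alpha-2\gamma-2s}=N^{3\alpha-1-4\gamma},\qquad g=(f-h)_+ .
\]
Suppose first that $p<\infty$. On a unit interval $J$,
\[
\|g\|_{L^\infty(J)}^{5/4}\lesssim\int_Jg^{1/4}(|g_x|+g)\lesssim\Big(\int_Jg^{1/2}\Big)^{1/2}\Big(\int_Jf_x^2+f^2\Big)^{1/2}.
\]
By \eqref{hyp}, $\int_Jg^{1/2}\le h^{\frac{1-p}2}\int_J|v|^p\lesssim h^{\frac{1-p}2}N^{-p\beta}$. Since $f^3\lesssim h^2f+g^3$, we obtain
\[
\int_Jf^3\lesssim h^2\int_Jf+h^{1-p}N^{-2p\beta}\int_J(f_x^2+f^2).
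\]
We sum over the unit intervals covering an interval of length $N^\alpha$, and integrate in time. We use Proposition \ref{morawetz} with $v_1=v_2=v$ and $y=0$, and the bound $\|f\|_{2,N^\alpha}^2\lesssim N^{1-2s}c_N^2$. This gives
\[
\|v\|_{6,N^\alpha}^6\lesssim\Big(h^2+h^{1-p}N^{2-\alpha-2s-2p\beta}(1+\delta X^2)\Big)c_N^2 .
\]
The condition $\beta\ge\beta_p+\gamma$ is exactly $N^{2-\alpha-2s-2p\beta}\le h^{1+p}$. Hence
\[
\|v\|_{6,N^\alpha}^6\lesssim(1+\delta X^2)\,h^2c_N^2 .
\]
If $p=\infty$, the same condition gives $f\lesssim h$, and this bound is immediate.

Together with the trivial range $N\lesssim N_0$, we have shown that $X^2\le C(1+\delta X^2)$. Since $X$ is finite, $X\lesssim1$ as soon as $N_0$ is large.

Finally, let $N>N_0$. Apply Proposition \ref{density} to $[m]=|v|^2$, and integrate the identity against a bump function at scale $N^\alpha$. By \eqref{bounds}, after summing over the components,
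\[
|u_N(t)|_{2,N^\alpha}^2\lesssim|u_N(0)|_{2,N^\alpha}^2+\delta c_N^2\lesssim N^{-4}\big(B(u(0))^2+\delta B_*^2\big).
\]
For $N\le N_0$ we use \eqref{hyp}. It follows that
\[
B_*\le C\big(N_0^2+B(u(0))\big)+C\delta^{1/2}B_* .
\]
Fixing $N_0$ large enough completes the proof. \qed

\section{Varia and open problems}

\subsection{Other dispersion relations}
Let $r$ be a real odd function with $|\xi^kr^{(k)}(\xi)|\lesssim1$ for all $k$ and all $\xi\ne0$. Theorem \ref{main} remains true when $\omega$ is replaced by $\omega+r$ in the equation.

Indeed, we keep the same corrected densities. Every factor in them has frequencies bounded away from $0$, so applying $r(D)$ to one factor preserves the class of the form. The perturbation therefore adds only $O(Tc_N^2)$ to $\|R\|_1$ in \eqref{bounds}, and similarly to the uncorrected sources. The bounds on $r$ persist under the rescalings used for Theorem \ref{main}, and \eqref{energy} is unchanged.

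After normalization, this covers the Whitham equation with surface tension, whose symbol is $\xi\big((1+b\xi^2)\tanh(\xi)/\xi\big)^{1/2}$ with $b>0$; here $\alpha=\frac12$. Thus any positive surface tension rules out shocks, whereas waves do break when $b=0$ \cite{Hur}.

\subsection{Amplitude and Sobolev criteria}
Two questions are left open by our method. The first is whether the variation can be dropped from \eqref{rate}, or at least whether bounded solutions are global for all $\alpha>0$. The second is whether a bound in $H^s$, $s>\frac12-\alpha$, is enough by itself to continue a solution. Theorem \ref{besov} with $p=2$ gives this only for $s>\frac{5-7\alpha}8$.

In both cases the $L^6$ norm is an obstacle. High frequency wave packets of soliton type can be small in the rescaled $L^2$ and $L^\infty$ norms without dispersing. Their rescaled $L^1$ norm is of order one, so that a bound on the variation excludes them.

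\begin{thebibliography}{99}

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. 57 (2004).

\bibitem{HITW} J. K. Hunter, M. Ifrim, D. Tataru and T. K. Wong, \emph{Long time solutions for a Burgers--Hilbert equation via a modified energy method}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem{Hur} V. M. Hur, \emph{Wave breaking in the Whitham equation}, Adv. Math. 317 (2017).

\bibitem{HT} V. M. Hur and L. Tao, \emph{Wave breaking for the Whitham equation with fractional dispersion}, Nonlinearity 27 (2014).

\bibitem{IMT} M. Ifrim, R. Martinez and D. Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations, Part V: low regularity NLS}, arXiv:2608.17156.

\bibitem{IT1} M. Ifrim and D. Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations: Part I}, arXiv:2205.12212.

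\bibitem{IT2} M. Ifrim and D. Tataru, \emph{Long time solutions for 1D cubic dispersive equations, Part II: the focusing case}, arXiv:2210.17007.

\bibitem{IT4} M. Ifrim and D. Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations, Part IV: general dispersion relations}, arXiv:2410.10052.

\bibitem{KS} C. Klein and J.-C. Saut, \emph{A numerical approach to blow-up issues for dispersive perturbations of Burgers' equation}, Phys. D 295--296 (2015).

\bibitem{KZ} E. A. Kuznetsov and V. E. Zakharov, \emph{Nonlinear coherent phenomena in continuous media}, in Nonlinear Science at the Dawn of the 21st Century, Lecture Notes in Phys. 542, Springer, 2000.

\bibitem{LPS} F. Linares, D. Pilod and J.-C. Saut, \emph{Dispersive perturbations of Burgers and hyperbolic equations I: local theory}, SIAM J. Math. Anal. 46 (2014); arXiv:1302.7146.

\bibitem{MPV1} L. Molinet, D. Pilod and S. Vento, \emph{On well-posedness for some dispersive perturbations of Burgers' equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018).

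\bibitem{MPV2} L. Molinet, D. Pilod and S. Vento, \emph{Low regularity well-posedness of nonlocal dispersive perturbations of Burgers' equation}, arXiv:2506.17801.

\bibitem{OP} S.-J. Oh and F. Pasqualotto, \emph{Gradient blow-up for dispersive and dissipative perturbations of the Burgers equation}, arXiv:2107.07172.

\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem{Said} A. Rimah Said, \emph{On the Cauchy problem of dispersive Burgers type equations}, Indiana Univ. Math. J. 72 (2023).

\bibitem{SW} J.-C. Saut and Y. Wang, \emph{The wave breaking for Whitham-type equations revisited}, SIAM J. Math. Anal. 54 (2022).

\bibitem{W} G. B. Whitham, \emph{Variational methods and applications to water waves}, Proc. Roy. Soc. London Ser. A 299 (1967).

\end{thebibliography}
\end{document}
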